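\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eop}{\hfill\rule{2.1mm}{2.1mm}\\}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\hbadness=10000
\title{{\bf Infinitely many integral hypersurfaces with the same contact structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We construct, in every odd dimension at least 11, a closed simply connected contact manifold with infinitely many Zoll contact forms whose orbit spaces are pairwise inequivalent under symplectic deformation. Their Reeb flows are all smoothly conjugate. Thus the local uniqueness of integral hypersurfaces given by Ruan's deformation theory (\cite{R}) has no global counterpart, even up to finite ambiguity.\\\\
\end{abstract}

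A closed coisotropic submanifold $Y$ of a symplectic manifold $(X,\omega)$ is called {\bf integral} when its null foliation is a fibration $Y\rightarrow S$. The form $\omega|_Y$ then descends to a symplectic form $\omega_S$ on the reduced space $S$. The basic examples of codimension one come from {\bf Zoll} contact forms, that is, contact forms $\alpha$ whose Reeb flow is a free circle action. We always normalize the period to be $2\pi$. By Boothby and Wang \cite{BW}, $(Y,\alpha)$ is then a prequantization bundle over its orbit space $(S,\omega_S)$. If $(Y,\xi)$ bounds a Liouville domain $W$, the positive contact forms for $\xi$ correspond to the star-shaped hypersurfaces in the completion $\hat{W}$, and the Zoll forms correspond, up to dilation, to the integral ones.\\

W.-D. Ruan \cite{R} showed that the integral coisotropic submanifolds near a given one, taken modulo Hamiltonian isotopy, are parameterized by the monodromy invariant part of the first cohomology of a leaf. For a star-shaped hypersurface this is a line, and it is accounted for by dilation. So a Zoll form is locally unique up to contactomorphism. The global problem is to determine how many Zoll forms a given contact manifold has, and in the first place whether their number is finite.\\

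This problem also arises in systolic geometry, since Abbondandolo and Benedetti \cite{AB} proved that Zoll forms are local maximizers of the systolic ratio. In dimension 3 the answer is elementary. A Zoll form is determined by the genus of $S$ and the Euler number, and both can be read off from $H_1(Y)$. In higher dimensions, the symplectic field theory of $Y$ is expressed through the Gromov--Witten theory of $S$ (\cite{EGH}), and this has been used to distinguish prequantization bundles on the same smooth manifold (\cite{H}). One might therefore expect the contact structure to determine $S$ up to finitely many possibilities.\\

We will show that it does not. For every $n\geq 6$ we construct a subcritical Weinstein domain of dimension $2n$ whose boundary has infinitely many Zoll forms, no two of which have deformation equivalent orbit spaces (Theorem \ref{main}). Here two symplectic manifolds are deformation equivalent if, after a diffeomorphism, their forms are joined by a path of symplectic forms. The Reeb flows are smoothly conjugate and the volumes are equal. The orbit spaces are distinguished by a Gromov--Witten invariant of genus one.\\

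Our starting point is an example of Biran and Cieliebak \cite{BC}: for $d<m$, the complement of a smooth divisor of bidegree $(1,1)$ in $\CP^d\times\CP^m$ is subcritical. We replace $\CP^d$ by any manifold $B$ immersed in $\CP^m$ with nearly complex tangent planes. The divisor becomes a projective bundle over $B$ and retains the holomorphic tori of $B$. Its complement, by the flexibility theorem of Cieliebak and Eliashberg \cite{CE}, depends only on homotopy data. To obtain an infinite family we need infinitely many inequivalent $B$ that are nearly complex {\it in one fixed degree}. This is not provided by the asymptotic embedding theorems, in which the degree depends on $B$. We get it from the braided tori of Fintushel and Stern \cite{FS2}, whose double branched covers we identify with knot surgeries \cite{FS1} on a K3 surface. The idea of distinguishing stabilized 4-manifolds by holomorphic curves is due to Y. Ruan \cite{YR}, and Ionel and Parker \cite{IP} applied it to knot surgeries.\\

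The appendix carries out the construction over an arbitrary closed integral symplectic manifold. The resulting contact manifold depends only on the simple homotopy type of the base and on a power of its prequantum line bundle. We do not decide whether the standard contact sphere has more than one Zoll form.\\

We begin with some linear algebra. For a complex valued real linear form $\zeta$ on a symplectic vector space $(\Pi,\omega)$ of dimension $2k$, define the real number $[\zeta]=[\zeta]_\omega$ by
\[
k\,\re\zeta\wedge\im\zeta\wedge\omega^{k-1}=[\zeta]\,\omega^k .
\]
\begin{lm}
\label{lin}
The number $[\zeta]$ is additive under symplectic direct sums, and $[c\zeta]_{t\omega}=|c|^2t^{-1}[\zeta]_\omega$ for $c\in\mathbb{C}$, $t>0$. If $\imath(Z)\omega=\im\zeta$, then $\re\zeta(Z)=[\zeta]$. If $[\zeta]\not=0$, then $\zeta$ is onto and $\ker\zeta$ is symplectic. If $\zeta$ is complex linear on $(\mathbb{C}^k,2\sum dx_a\wedge dy_a)$, then $[\zeta]=\frac12|\zeta|^2$.
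\end{lm}
{\bf Proof:} Contracting $\re\zeta\wedge\omega^k=0$ with $Z$ gives $\re\zeta(Z)=[\zeta]$. So $[\zeta]$ is the Poisson pairing of $\re\zeta$ and $\im\zeta$, and the remaining statements follow.
\eop

Let $B$ be a closed connected manifold of dimension $2d$. Let $V\rightarrow B$ be a Hermitian vector bundle of rank $m+1$ with a unitary connection $\nabla$, and let $e$ be a unit section with $\langle\nabla e,e\rangle=0$. Hermitian products are linear in the first variable. The unit sphere bundle $Q\subset V$ carries the 1-form $\alpha_z(v)=\im\langle v^{\rm vert},z\rangle$. It is invariant under scalar multiplication, and it equals 1 on the generator $iz$ of this circle action. For $z\in Q$ over $b\in B$, put
\[
s(z)=\langle z,e\rangle,\qquad r(z)^2=1-|s(z)|^2,\qquad h_z=\im\langle R^\nabla z,z\rangle,\qquad \beta_z=\langle z,\nabla e\rangle,
\]
where $R^\nabla$ is the curvature. Thus $h_z$ is a real 2-form and $\beta_z$ is a complex 1-form on $T_bB$. We call $(V,\nabla,e)$ {\bf admissible} if, for all $z\in Q$, $h_z$ is nondegenerate and
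\begin{equation}
\label{adm}
[\beta_z]_{h_z}\geq-\tfrac14\,r(z)^2 .
\end{equation}
In that case we regard $TB$ as a complex vector bundle by means of $h_e$. We write $N=e^\perp\subset V$, and we let $Y=s^{-1}(0)\subset Q$ be the unit sphere bundle of $N$.\\

Recall that a Weinstein domain is a Liouville domain with a Morse function $\varphi$, having the boundary as its regular maximal level, such that the Liouville field $Z$ satisfies $d\varphi(Z)\geq c(|Z|^2+|d\varphi|^2)$ for some $c>0$. It is subcritical if all Morse indices are less than half the dimension.\\
\begin{prop}
\label{fill}
If $(V,\nabla,e)$ is admissible, then $\alpha|_Y$ is a Zoll contact form whose Reeb flow is scalar multiplication, so that its orbit space is $S=\mathbb{P}(N)$. The contact manifold $Y$ is the boundary of a Weinstein domain $W$ that is diffeomorphic to the disc bundle of $N$ and satisfies $TW|_B\cong TB\oplus N$ as complex vector bundles. All Morse indices are at most $2d$. In particular, $W$ is subcritical if $m>d$.
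\end{prop}
{\bf Proof:} The connection splits $\ker\alpha_z=z^\perp\oplus T_bB$. Computing in a unitary frame that is parallel at $b$, we see that $d\alpha$ is the direct sum of $2\sum dx_a\wedge dy_a$ on $z^\perp$ and $h_z$ on $T_bB$. Let $\sigma_z$ be the restriction of $ds$ to $\ker\alpha_z$. It is the sum of $\beta_z$ and the complex linear form $\langle\cdot,e\rangle$ on $z^\perp$, whose norm is $r$. By Lemma \ref{lin} and (\ref{adm}),
\begin{equation}
\label{key}
[\sigma_z]=\tfrac12r^2+[\beta_z]_{h_z}\geq\tfrac14r^2 .
\end{equation}
Along $Y$ we have $r=1$, so $\ker\alpha_z\cap T_zY=\ker\sigma_z$ is symplectic. Hence $\alpha|_Y$ is a contact form, and its Reeb field is $iz$.\\

Let $W^\circ=\{z\in Q: s(z)\in(0,1]\}$, a bundle of open hemispheres. On $W^\circ$ put $\lambda=\alpha|_{W^\circ}$ and $\varphi=-\log s$. Write a vector $v\in T_zW^\circ$ as $v=v'+\alpha(v)\,iz$. Since $ds(iz)=is$, the map $v\mapsto v'$ is an isomorphism onto $\ker\alpha_z$. It preserves $d\alpha$, so $d\lambda$ is symplectic. The number $ds(v)=\sigma_z(v')+i\alpha(v)s$ is real, and therefore
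\[
\lambda(v)=\im\big(-\sigma_z(v')/s\big),\qquad d\varphi(v)=\re\big(-\sigma_z(v')/s\big).
\]
By Lemma \ref{lin} and (\ref{key}), the Liouville field $Z$ of $\lambda$ satisfies $d\varphi(Z)=[\sigma_z]/s^2\geq r^2/4$. Thus $W=\{s\in[\frac12,1]\}$ is a Liouville domain. The sphere bundles $s^{-1}(c)$, $0\leq c\leq\frac12$, form a smooth family in $Q$. The form $\alpha$ is contact on each of them: for $c=0$ by the first paragraph, and for $c>0$ because $Z$ is transverse. By Gray's theorem, $Y$ is contactomorphic to $\partial W$.\\

Identify $B$ with the section $e=\{r=0\}$. There $\sigma_e=0$, so $\lambda$ and $Z$ vanish at the points of $B$, and $B$ is isotropic. Also $T_eW=\ker\alpha_e=N_b\oplus T_bB$, which gives the statement on $TW$.\\

It remains to make $\varphi=-\frac12\log(1-r^2)$ a Morse function. Choose a Morse function $\psi$ and a metric on $B$. Let $\nu$ be the pull-back of $|{\rm grad}\,\psi|$ to $W$, and let $\tilde\psi$ be the pull-back of $\psi$, cut off so as to vanish near $\partial W$. Since $B$ is isotropic, the 1-form $\imath({\rm grad}\,\psi)d\lambda$ along $B$ annihilates $TB$. It is therefore the differential along $B$ of a function $g$ that vanishes on $B$ and near $\partial W$. The vector field $X_g$ defined by $\imath(X_g)d\lambda=dg$ equals ${\rm grad}\,\psi$ on $B$. In particular it is tangent to $B$, and for some constant $C$,
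\[
|d\varphi(X_g)|\leq Cr^2,\qquad |d\tilde\psi(Z)|\leq Cr(r+\nu),\qquad d\tilde\psi(X_g)\geq\nu^2-Cr(r+\nu).
\]
The form $\lambda+\delta\,dg$ has Liouville field $Z_\delta=Z+\delta X_g$. For $\varphi_\delta=\varphi+\delta^2\tilde\psi$ and small $\delta>0$ we get
\[
d\varphi_\delta(Z_\delta)\geq(\tfrac14-3C\delta)r^2-2C\delta^2r\nu+\delta^3\nu^2\geq\tfrac18r^2+\tfrac12\delta^3\nu^2 .
\]
Both $|Z_\delta|$ and $|d\varphi_\delta|$ are $O(r+\nu)$, so the required inequality holds. The critical points of $\varphi_\delta$ are those of $\psi$ on $B$. They are nondegenerate and have the same indices as for $\psi$.
\eop

We will use the following theorem of Cieliebak and Eliashberg (\cite{CE}, Chapter 14). Two flexible Weinstein structures, in particular two subcritical ones, on a compact domain of dimension greater than 4 are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate 2-forms. By Gray's theorem their boundaries are then contactomorphic.\\
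\begin{prop}
\label{uniq}
Consider two admissible triples of rank $m+1$ over manifolds $B$ and $B'$ of dimension $2d$, where $m>d\geq1$. Suppose that a simple homotopy equivalence $B\rightarrow B'$ pulls $[TB']+[N']$ back to $[TB]+[N]$ in complex K-theory. Then $Y$ and $Y'$ are contactomorphic.
\end{prop}
{\bf Proof:} Let $W$ and $W'$ be the domains of Proposition \ref{fill}, of dimension $2n=2d+2m$. Stably isomorphic complex bundles of rank $n$ over $B$ are isomorphic. So the given equivalence, viewed as a map $W\rightarrow{\rm int}\,W'$, is covered by a fibrewise symplectic isomorphism $G:TW\rightarrow TW'$. By Hirsch's immersion theorem \cite{Hi}, $G$ is homotopic through fibrewise isomorphisms to the differential of an immersion $W\rightarrow{\rm int}\,W'$. Since $4d<2n$, a small perturbation makes this immersion injective on $B$. After contracting $W$ along its fibres we obtain an embedding.\\

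Let $U$ be the closure of the complement of its image. Both $W$ and $W'$ are disc bundles with fibres of dimension $2m\geq4$. By general position, $\partial W$, $U$ and $\partial W'$ all have the fundamental group of $W'$. By excision and duality, $U$ is an h-cobordism whose torsion is that of $W\rightarrow W'$, which is zero. As $2n\geq6$, the s-cobordism theorem shows that the embedding is isotopic to a diffeomorphism $W\rightarrow W'$. Its differential is homotopic to $G$, so it pulls the symplectic form of $W'$ back to a form homotopic to that of $W$ through nondegenerate forms. The theorem quoted above now applies.
\eop

Let $\omega_{FS}$ be the Fubini--Study form on $\CP^m$, normalized so that it is $2\sum dx_a\wedge dy_a$ on $T_{[p]}\CP^m=p^\perp$ for a unit vector $p$. Consider the real $2d$-planes $\Pi\subset T_{[p]}\CP^m$ on which $\omega_{FS}$ is nondegenerate and
\[
[\zeta|_\Pi]_{\omega_{FS}|_\Pi}>-\tfrac14
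\]
for all complex linear forms $\zeta$ of norm 1 on $p^\perp$. They form an open subset of the Grassmann bundle, which contains all complex $d$-planes by Lemma \ref{lin}. We call an immersion $f:B\rightarrow\CP^m$ {\bf nearly complex} if its tangent planes lie in this subset. The condition involves only first derivatives, and so it allows complicated topology at small scales.\\
\begin{lm}
\label{near}
Let $f:B\rightarrow\CP^m$ be a smooth map, let $L=f^*{\cal O}(1)$, and give $V=L^{-1}\otimes\mathbb{C}^{m+1}$ the pulled back connection. There is a unit section $e$ with $\langle\nabla e,e\rangle=0$ for which $h_z=f^*\omega_{FS}$ and $\beta_z=f^*\zeta_z$, where $\zeta_z$ is a complex linear form of norm $r(z)$. If $f$ is nearly complex, then $(V,\nabla,e)$ is admissible, and $\omega_S+t\pi^*f^*\omega_{FS}$ is symplectic for all $t\geq0$, where $\pi:S\rightarrow B$ is the projection.
\end{lm}
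{\bf Proof:} The curvature of ${\cal O}(-1)$ is $i\omega_{FS}$, which gives $h_z$. Put $e=p\otimes\bar p$, where $p$ is any unit vector in the line $f(b)$. Near a given point choose $p$ smoothly, with $\langle dp,p\rangle=0$ at that point. There $\nabla e=p\otimes d\bar p$, which is orthogonal to $e$. For $z=p\otimes v$ we find $s=\sum v_ap_a$ and $\beta_z=\sum v_a\,dp_a$. The form $\zeta_z=\langle\cdot,\bar v\rangle$ on $p^\perp$ has squared norm $1-|s|^2$. If $f$ is nearly complex, (\ref{adm}) follows. Finally, adding $t\pi^*f^*\omega_{FS}$ replaces $h_z$ by $(1+t)h_z$. By Lemma \ref{lin} this preserves (\ref{key}), so $TS\cong\ker\sigma_z$ stays symplectic.
\eop

We now construct infinitely many nearly complex immersions with the same homotopy data. For $j\geq2$ consider the braid on five strands
\[
b_j=\sigma_2\sigma_3\sigma_4\,\sigma_2^{\,j}\sigma_1\sigma_2^{-j},
\]
where $\sigma_1,\dots,\sigma_4$ are the Artin generators. Represent it by a smooth loop $P_y(u)$, $y\in\mathbb{R}/\mathbb{Z}$, of monic polynomials of degree 5 with distinct roots in $\{|u|<1\}$. Put
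\[
M_j=\{(y,u,w)\in\mathbb{R}/\mathbb{Z}\times\mathbb{C}^2:\ w^2=P_y(u),\ |u|\leq3\}.
\]
\begin{lm}
\label{knot}
$M_j$ is the exterior of a fibred knot of genus 2 in $S^3$, with fibration $y$. Its Alexander polynomial has the form $t^4+(j^2-j-1)t^3+\cdots+1$.
\end{lm}
{\bf Proof:} The braid $b_j$ is conjugate to $(\sigma_2^{-j}\sigma_2\sigma_3\sigma_4\sigma_2^{\,j})\sigma_1$. A Markov move removes $\sigma_1$ and leaves a conjugate of $\sigma_2\sigma_3\sigma_4$ on four strands. So the closure of $b_j$ is unknotted, and the double cover of $S^3$ branched along it is $S^3$. The manifold $M_j$ is the exterior of the preimage of the braid axis. The fibres of $y$ have genus 2 and one boundary circle.\\

The Alexander polynomial is the characteristic polynomial of the monodromy on the first homology of the fibre. This group has a basis $c_1,\dots,c_4$ with $c_a\cdot c_{a+1}=1$ and $c_a\cdot c_{a'}=0$ for $|a-a'|>1$, on which $\sigma_a$ acts by the transvection $x\mapsto x+(x\cdot c_a)c_a$. (The trace below does not depend on the sign convention.) The word $\sigma_2\sigma_3\sigma_4$ acts by the map $D$ with
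\[
Dc_1=c_1+c_2,\qquad Dc_2=c_3,\qquad Dc_3=c_4,\qquad Dc_4=c_2-c_3+c_4 .
\]
The word $\sigma_2^{\,j}\sigma_1\sigma_2^{-j}$ acts by the transvection along $c=c_1+jc_2$. Hence the trace of the monodromy is ${\rm tr}\,D+Dc\cdot c=2+(j-1-j^2)$.
\eop

We need two results on 4-manifolds, and we identify homology with cohomology by duality. Let $T$ be a regular fibre of an elliptic K3 surface. Replace a tubular neighborhood of $T$ by the product of a circle and a knot exterior, so that the longitude of the knot goes to the meridian of $T$. Fintushel and Stern \cite{FS1} proved that the result is homeomorphic to K3, and that its Seiberg--Witten series is the symmetrized Alexander polynomial evaluated at $\exp(2T)$. Next, for a closed symplectic 4-manifold with $b^+>1$, Taubes \cite{T1,T2} proved that the canonical class $K$ is a basic class, that $|\kappa\cdot[\omega]|\leq K\cdot[\omega]$ for every basic class $\kappa$, and, for minimal manifolds, that his Gromov invariant satisfies ${\rm Gr}(\gamma)=\pm{\rm SW}(2\gamma-K)$.\\
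\begin{prop}
\label{surf}
Fix $m\geq4$. There are smooth manifolds $B_j$, $j\geq2$, homeomorphic to K3, nearly complex immersions $f_j:B_j\rightarrow\CP^m$, and primitive classes $T\in H_2(B_j)$ of square zero, with the following properties. Here $\omega_j=f_j^*\omega_{FS}$ and $L_j=f_j^*{\cal O}(1)$.

(a) Any two $B_j$ are related by an orientation preserving homotopy equivalence that respects $T$ and $L_j$.

(b) $c_1(L_j)\cdot T$ is positive and divisible by $m$.

(c) $(B_j,\omega_j)$ has $K=4T$ and ${\rm Gr}(T)=\pm(j^2-j-1)$. Moreover ${\rm Gr}(\gamma)=0$ unless $\gamma$ is a multiple of $T$.
\end{prop}
{\bf Proof:} Let $t:E\rightarrow\CP^1$ be a rational elliptic surface with a section, whose fibres over $0$ and $\infty$ are smooth. The base change $t=\tau^2$ gives an elliptic K3 surface with a double cover $\rho_0:B_0\rightarrow E$. Embed $E$ by the $m$-th power of a very ample line bundle. The tangent variety has dimension at most 4, so a generic projection gives a holomorphic immersion $\iota:E\rightarrow\CP^4\subset\CP^m$.\\

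Let $F=t^{-1}(0)$, with coordinates $(x,y)\in(\mathbb{R}/\mathbb{Z})^2$. Identify a neighborhood of $F$ smoothly with $F\times\{|t|<\epsilon_0\}$, in such a way that the identification has complex linear differential along $F$. The normal bundle of $\iota$ has complex rank at least 2, so it has a nowhere vanishing section over the real surface $F$. Hence there is a smooth map $\Phi$ from a neighborhood of $F\times0$ in $F\times\mathbb{C}^2$ to $\CP^m$ such that $\Phi(x,y,t,0)=\iota(x,y,t)$, and $d\Phi$ is injective and complex linear along $F\times0$.\\

For $|u|\geq1$ we can write $P_y(u)=u^5q_y(u)^2$, with $q_y$ holomorphic and $q_y(\infty)=1$. The function $\hat\tau=w/(u^2q_y(u))$ satisfies $\hat\tau^2=u$. So, for small $\epsilon>0$, setting $\tau=\sqrt\epsilon\,\hat\tau$ identifies the part $\{|u|\geq1\}$ of $\mathbb{R}/\mathbb{Z}\times M_j$ with the part $\{\epsilon\leq|t|\leq3\epsilon\}$ of $B_0$. Using this identification, put
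\[
B_j=\big(B_0\setminus\{|t|<\epsilon\}\big)\cup\big(\mathbb{R}/\mathbb{Z}\times M_j\big).
\]
By Lemma \ref{knot} this is a knot surgery on $B_0$. The map $\rho_0$ extends to $\rho_j:B_j\rightarrow E$ by $\rho_j(x,y,u,w)=(x,y,\epsilon u)$.\\

The map $\iota\circ\rho_j$ is locally a holomorphic immersion except along the ramification locus, and we perturb it there. Let $\chi(u)$ be a cutoff function equal to 1 for $|u|\leq\frac32$ and to 0 for $|u|\geq2$. On $\mathbb{R}/\mathbb{Z}\times M_j$ set
\[
f_j(x,y,u,w)=\Phi\big(x,y,\epsilon u,\epsilon\delta\chi(u)w\big).
\]
Near $t=\infty$ use the same construction, with $1/t$ in place of $t$ and the polynomial $u$ in place of $P_y(u)$. This does not change the manifold. Elsewhere set $f_j=\iota\circ\rho_j$.\\

Let $\Gamma_y\subset\mathbb{C}^2$ be the immersed surface $\{(u,\delta\chi(u)w):w^2=P_y(u)\}$. For $|u|<\frac32$ it is a smooth complex curve. For $1\leq|u|\leq3$ it is locally the graph of a function of $C^1$ norm $O(\delta)$. So, as $\delta\rightarrow0$, its tangent planes come uniformly close to complex lines. Fix $\delta$ so small that all the planes $d\Phi(TF\oplus T\Gamma_y)$, with $d\Phi$ taken along $F\times0$, lie in the open set that defines nearly complex immersions. The tangent planes of $(x,y,u,w)\mapsto(x,y,\epsilon u,\epsilon\delta\chi w)$ are spanned by $\partial_x$, $\partial_y+O(\epsilon)$ and $T\Gamma_y$. They converge uniformly to $TF\oplus T\Gamma_y$ as $\epsilon\rightarrow0$, and their base points converge to $F\times0$. Hence $f_j$ is a nearly complex immersion when $\epsilon$ is small. The numbers $\delta$ and $\epsilon$ depend on $j$, but $\iota$ does not.\\

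Extend $\hat\tau$ continuously over $M_j\cap\{|u|\leq1\}$, with values in the unit disc. The formula $(x,y,u,w)\mapsto(x,y,\sqrt\epsilon\,\hat\tau)$ extends by the identity to a map $g_j:B_j\rightarrow B_0$ of degree one. Such a map is onto in homology. Both manifolds are homeomorphic to K3, so $g_j$ is a homotopy equivalence. The orientation given by $\omega_j$ is the complex one on the unchanged part, so $g_j$ preserves orientations. The maps $\rho_j$ and $\rho_0\circ g_j$ differ only in the coordinate $t$ on the disc $\{|t|\leq\epsilon\}$, so they are homotopic. Also $f_j$ is homotopic to $\iota\circ\rho_j$. Therefore $L_j\cong g_j^*\rho_0^*\iota^*{\cal O}(1)$. Let $T$ be the class of an elliptic fibre in the unchanged part. It corresponds under $g_j$ to the fibre class of $B_0$, which is primitive because $B_0$ has a section. This proves (a) and (b).\\

By \cite{FS1} and Lemma \ref{knot}, the basic classes of $B_j$ are among $0,\pm2T,\pm4T$. The classes $\pm4T$ are basic, and ${\rm SW}(-2T)=\pm(j^2-j-1)$. Since $T$ has positive area, Taubes' inequality gives $K=4T$. The manifold $B_j$ is minimal because its intersection form is even, and the rest of (c) follows from ${\rm Gr}(\gamma)=\pm{\rm SW}(2\gamma-K)$.
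\eop

The invariant ${\rm Gr}$ counts curves that may be disconnected. We need the count of connected ones.\\
\begin{lm}
\label{tori}
For a generic compatible almost complex structure on $(B_j,\omega_j)$, the stable maps of genus one without marked points in the class $T$ are finitely many disjoint, embedded, regular tori. The sum of their signs is $\pm(j^2-j-1)$.
\end{lm}
{\bf Proof:} All simple curves are regular. A simple curve $C$ of genus $g$ has index $2(g-1-K\cdot C)\geq0$, so $K\cdot C<0$ for spheres and $K\cdot C\leq0$ for tori. Each nonconstant component of our stable map covers a simple sphere or a simple torus. As $K\cdot T=0$, no sphere occurs. So there is a single nonconstant component, it is a smooth torus, and by stability there are no others. The map is simple because $T$ is primitive, and it is an embedding by the adjunction formula. Gromov compactness gives finiteness, and $T^2=0$ gives disjointness.\\

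Let $\gamma\not=0$ satisfy $\gamma^2=K\cdot\gamma=0$. By definition (\cite{T2}), ${\rm Gr}(\gamma)$ is a sum over the collections of disjoint embedded connected curves $C_a$, with multiplicities, of total class $\gamma$. The weight of a collection is a product of weights attached to its members, and a curve of multiplicity one is weighted by its sign. By genericity $K\cdot C_a\leq C_a^2$. Since there are no exceptional spheres, adjunction gives $C_a^2\geq0$. It follows that $C_a^2=K\cdot C_a=0$ for every $a$, so all $C_a$ are tori.\\

Let ${\rm Gr}_0(\gamma)$ be the contribution of the collections in which every $[C_a]$ is proportional to $\gamma$. Two distinct holomorphic tori are disjoint exactly when their classes are orthogonal. Hence
\[
{\rm Gr}(\gamma)=\sum{\rm Gr}_0(\gamma_1)\cdots{\rm Gr}_0(\gamma_l),
\]
summed over the unordered decompositions of $\gamma$ into pairwise orthogonal, pairwise non-proportional classes of positive area with $\gamma_a^2=K\cdot\gamma_a=0$. If $l\geq2$, some $\gamma_a$ is not a multiple of $T$, and its area is smaller than that of $\gamma$. Areas lie in $2\pi\mathbb{Z}$. By induction on the area and Proposition \ref{surf}(c), ${\rm Gr}_0$ vanishes on the classes that are not multiples of $T$. Consequently ${\rm Gr}(T)={\rm Gr}_0(T)$. As $T$ is primitive, this is the sum of the signs.
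\eop

Apply Lemma \ref{near} and Proposition \ref{fill} to $f_j$. We get a bundle $N_j\rightarrow B_j$ of rank $m$ with
\begin{equation}
\label{kclass}
[N_j]=(m+1)[L_j^{-1}]-1,
\end{equation}
and a Zoll form on its sphere bundle $Y_j$, with orbit space $S_j=\mathbb{P}(N_j)$.\\

For a class $A$ with $c_1(A)=0$ in a closed symplectic manifold, the moduli space of stable maps of genus one without marked points has virtual dimension zero. Let ${\rm GW}(A)\in\mathbb{Q}$ be its Gromov--Witten invariant (\cite{FO,LT}). We use only two properties. It is invariant under symplectic deformation. If, for some tame almost complex structure, the moduli space consists of finitely many regular embedded tori, then it is the sum of their signs.\\
\begin{prop}
\label{dist}
The symplectic manifolds $S_j$, $j\geq2$, are pairwise not deformation equivalent.
\end{prop}
{\bf Proof:} We drop the index $j$ for the moment. Choose an almost complex structure on $B$ as in Lemma \ref{tori}, and let $C$ be one of the tori found there. By (\ref{kclass}) and Proposition \ref{surf}(b), the degree of $N|_C$ is divisible by $m$. So $N|_C$ has a holomorphic structure $\Lambda_1\oplus\cdots\oplus\Lambda_m$, where the $\Lambda_a$ are pairwise non-isomorphic line bundles of the same degree. Since the tori are disjoint, one unitary connection on $N$ induces such a structure over each of them. This connection, the complex structure of the fibres and the structure on $B$ define an almost complex structure $J$ on $S$. The projection $\pi$ is $J$-holomorphic, and $\pi^{-1}(C)=\mathbb{P}(\bigoplus\Lambda_a)$ as a complex manifold. The form $\omega_S$ is the Fubini--Study form on the fibres, so $\omega_S+t\pi^*\omega_j$ tames $J$ for large $t$. By Lemma \ref{near}, we may use $J$ to compute the invariants of $\omega_S$.\\

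Write $c=c_1(S)=c_v-\pi^*K$, where $c_v$ is the first Chern class of the vertical tangent bundle. A holomorphic section over $C$ is a line subbundle $\Lambda\subset\bigoplus\Lambda_a$, and $c$ takes the value $m(\deg\Lambda_1-\deg\Lambda)$ on it. This is nonnegative, and it is zero exactly for the $m$ subbundles $\Lambda_a$. On a line $\ell$ in a fibre, $c(\ell)=m$. Hence there is a unique class $A\in H_2(S)$ with $\pi_*A=T$ and $c(A)=0$.\\

Consider a stable map of genus one in the class $A$. By Lemma \ref{tori}, its projection to $B$ stabilizes to one of the tori $C$. So it consists of a section over $C$ and spheres in fibres. Since $c(A)=0$, there are no spheres and the section is some $\Lambda_a$. Along this section, $d\pi$ maps the linearized Cauchy--Riemann problem onto that of $C\subset B$. The kernel of this map is the Dolbeault complex of the vertical bundle $\bigoplus_{a'\not=a}\Lambda_a^{-1}\Lambda_{a'}$. That complex is complex linear and acyclic, because the summands are nontrivial of degree zero. Thus the section is regular and has the same sign as $C$, and
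\begin{equation}
\label{gw}
{\rm GW}(A)=\pm m(j^2-j-1).
\end{equation}
Also ${\rm GW}(-A)=0$, since $-A$ has negative area.\\

We claim that $\pm A$ is determined by the cohomology ring of $S$ and the class $c$. As $m\geq4$, the subgroup $\pi^*H^2(B)$ consists of the classes in $H^2(S)$ whose cube is zero. Its annihilator in $H_2(S)$ is $\mathbb{Z}\ell$. Let $\eta$ be the first Chern class of ${\cal O}(1)$ on $\mathbb{P}(N)$. Then $c_v=m\eta+\pi^*c_1(N)$, $\pi_*\eta^{m-1}=1$ and $\pi_*\eta^m=-c_1(N)$. It follows that $\pi_*(c_v^m)=0$ and $\pi_*(c^m)=-m^mK=-4m^mT$. So $A$ lies in the rational span of $\ell$ and the Poincar\'e dual of $c^m$. It generates the group of integral classes in this span on which $c$ vanishes. This proves the claim.\\

A deformation equivalence $S_i\rightarrow S_j$ preserves $c$, so it sends $A$ to $\pm A$. It also preserves ${\rm GW}$. By (\ref{gw}), $i^2-i-1=j^2-j-1$, and so $i=j$.
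\eop
\begin{theorem}
\label{main}
For every $n\geq6$ there is a closed simply connected contact manifold $(Y,\xi)$ of dimension $2n-1$, bounding a subcritical Weinstein domain $W$, with Zoll contact forms $\alpha_2,\alpha_3,\dots$ for $\xi$ such that

(a) the orbit spaces are pairwise not deformation equivalent, so that no two $\alpha_j$ are strictly contactomorphic;

(b) the Reeb flows are pairwise smoothly conjugate, and the volumes are equal.

In particular, $\hat W$ contains infinitely many integral hypersurfaces that are all isotopic through star-shaped hypersurfaces, no two of which are joined by a smooth family of integral hypersurfaces.
\end{theorem}
{\bf Proof:} Take $m=n-2$. Since $B_j$ has torsion free cohomology, a class in its K-theory is determined by its rank and Chern classes. We have $c_1(B_j)=-4T$ and $c_2(B_j)=24$. By Proposition \ref{surf}(a) and (\ref{kclass}), the homotopy equivalences between the $B_j$ respect both $[TB_j]$ and $[N_j]$. They are simple because the $B_j$ are simply connected. By Proposition \ref{uniq}, all $Y_j$ are contactomorphic to one manifold $(Y,\xi)=\partial W$, with their coorientations. Let $\alpha_j$ be the Zoll form of $Y_j$, transported to $Y$. Then (a) is Proposition \ref{dist}.\\

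Any isometry between the intersection forms of two closed simply connected smooth 4-manifolds is induced by an h-cobordism (\cite{Wa}, see also \cite{K}). Choose one between $B_i$ and $B_j$ that induces the isometry of Proposition \ref{surf}(a). The bundle $N_i$ extends to a Hermitian bundle $\tilde N$ over it. The restriction of $\tilde N$ to $B_j$ has the Chern classes of $N_j$, so it is isomorphic to $N_j$. Now $\mathbb{P}(\tilde N)$ is a simply connected h-cobordism between $S_i$ and $S_j$ of dimension $2m+3$, hence a product. The sphere bundle of $\tilde N$ is a principal circle bundle over this product. So $Y_i$ and $Y_j$ are equivariantly diffeomorphic. The volume of a Zoll form is $(2\pi)^n$ times the absolute value of the top power of the Euler class, and (b) follows.\\

Finally, the forms $(1-t)\alpha_i+t\alpha_j$ define an isotopy of star-shaped hypersurfaces in $\hat W$. Along a smooth family of integral hypersurfaces the reduced spaces stay deformation equivalent, so the last statement follows from (a).
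\eop

{\bf Example:} When $B$ is a point, Proposition \ref{fill} gives the round sphere with its Hopf fibration, which is the example in \cite{R}. For a linear subspace $\CP^d\subset\CP^m$ it gives the example from \cite{BC} mentioned above. The smallest case of Theorem \ref{main} is $n=6$. There $Y$ is an $S^7$-bundle over a homotopy K3 surface, the orbit spaces are $\CP^3$-bundles that are all diffeomorphic, and the invariants (\ref{gw}) have absolute values $4,20,44,76,\dots$\\\\

{\large \bf Appendix: Arbitrary symplectic bases}\\

Let $(B,\omega)$ be a closed connected symplectic manifold of dimension $2d\geq2$. Let $H$ be a prequantum line bundle, that is, a complex line bundle whose real first Chern class is $[\omega]$. Fix a compatible almost complex structure $J$ with metric $g$. Mu\~noz, Presas and Sols \cite{MPS}, building on Donaldson's theory \cite{D}, constructed for large $k$ embeddings $f_k:B\rightarrow\CP^{2d+1}$ with $f_k^*{\cal O}(1)\cong H^k$ such that, in the metric $kg$,
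\begin{equation}
\label{mps}
C^{-1}|v|\leq|df_k(v)|\leq C|v|,\qquad \sup|\bar\partial f_k|\rightarrow0,
\end{equation}
with $C$ independent of $k$. By adding summands to the bundle of Lemma \ref{near}, we can remove $TB$ from the data in Proposition \ref{uniq}.\\
\begin{prop}
\label{gen}
For all large $k$ there is an admissible triple over $B$ with $m=(d+1)^2$ and
\[
[TB]+[N]=d-1+(2d+2)[H^{-k}]+d\sum_{a=1}^d[H^{-ak}].
\]
Moreover $\omega_S+t\pi^*\omega$ is symplectic for all $t\geq0$.
\end{prop}
{\bf Proof:} Let $\theta=[(TB,J)]-d\in K(B)$. Every class of rank $d$ in $K(B)$ is represented by a vector bundle. So we can choose Hermitian bundles $G_1,\dots,G_d$ of rank $d$ with $[G_a]=d+(-1)^a\binom{d}{a}\theta$, and give them unitary connections that do not depend on $k$. Put $L=f_k^*{\cal O}(1)$ and
\[
V=\big(L^{-1}\otimes\mathbb{C}^{2d+2}\big)\oplus\bigoplus_{a=1}^d\big(L^{-a}\otimes G_a\big).
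\]
Let $e$ be the section of the first summand given by Lemma \ref{near}. For a unit vector $z=(z_0,\dots,z_d)$ we have, in the metric $kg$,
\[
h_z=\Big(|z_0|^2+\sum_{a=1}^da|z_a|^2\Big)f_k^*\omega_{FS}+O(1/k),\qquad\beta_z=f_k^*\zeta_z,
\]
where the coefficient lies in $[1,d]$, and $\zeta_z$ is complex linear of norm at most $r(z)$.\\

By (\ref{mps}), in unitary frames the maps $df_k$ approach a compact set of injective complex linear maps. Hence the forms $(h_z+tk\omega)/(1+t)$ approach a compact set of $J$-compatible forms, uniformly in $z$ and in $t\geq0$. Likewise the forms $\beta_z/r(z)$, for $r(z)\not=0$, approach a bounded set of $J$-linear forms. For such limits $[\,\cdot\,]$ is nonnegative by Lemma \ref{lin}. So, for large $k$, the form $h_z+tk\omega$ is nondegenerate and satisfies (\ref{adm}) for every $t\geq0$. Taking $t=0$ gives admissibility, and (\ref{key}) gives the last statement. Also $h_e$ tames $J$, so the complex structure it defines on $TB$ is homotopic to $J$. Finally,
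\[
[TB]+\sum_{a=1}^d[L^{-a}][G_a]=d+d\sum_{a=1}^d[L^{-a}]+\theta\,(1-[L^{-1}])^d .
\]
The last term is a product of $d+1$ classes of rank zero on a complex of dimension $2d$, so it vanishes.
\eop
\begin{theorem}
\label{univ}
Let $(B_i,\omega_i,H_i)$ be finitely many closed connected symplectic manifolds of dimension $2d$ with prequantum line bundles. Suppose that they are related by simple homotopy equivalences that respect the $H_i$. Then a single subcritically fillable contact manifold carries Zoll forms $\alpha_i$ with the following property. The orbit space $S_i$ of $\alpha_i$ is a $\CP^{d^2+2d}$-bundle $\pi:S_i\rightarrow B_i$ with symplectic fibres, and $\omega_{S_i}+t\pi^*\omega_i$ is symplectic for all $t\geq0$.
\end{theorem}
{\bf Proof:} Apply Proposition \ref{gen} to all $B_i$ with a common $k$, and then apply Proposition \ref{uniq}.
\eop

{\bf Remark:} Theorem \ref{univ} makes no assumption on the smooth structures, the Chern classes or the Gromov--Witten invariants of the $B_i$. It does not imply Theorem \ref{main}, because $k$, and with it the contact manifold, depends on the finite collection. Theorem \ref{main} does not cover dimensions 5, 7 and 9. Its contact manifolds have $c_1(\xi)\not=0$, so they are not hypersurfaces of contact type in $\mathbb{R}^{2n}$. We do not know whether every closed connected integral hypersurface in $\mathbb{R}^{2n}$ is a sphere.\\

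\end{document}
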